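\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[parfill]{parskip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\V}{\mathcal{V}}
\newcommand{\MV}{\mathbb{M}\mathcal{V}}
\newcommand{\Ch}{\mathbb{C}\mathrm{h}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Mbar}{\overline{\mathscr{M}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\qb}{\bar{\mathbf{q}}}
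\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title{A short proof of the semi-classical expansion for\\
equivariant Euler characteristics of $\Mbar_{g,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $\MV$ be the free modular operad on a stable $\mathbb{S}$-module $\V$. We give a short algebraic proof of Diaconu's asymptotic expansion of the characteristic of $\MV$, which expresses the $\mathbb{S}_n$-equivariant Euler characteristics of $\Mbar_{g,n}$ through those of the moduli spaces of smooth curves. We take the stability weight $2g-2+n$, rather than the power of $\hbar$, as the measure of smallness. The critical point is then the fixed point of a contraction, the exact formula follows from the Leibniz rule and the binomial theorem, and the first-order term comes from three monomials. The only result quoted is the formula of Getzler and Kapranov that is being expanded.
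\end{abstract}

\tableofcontents

\section{Introduction}

Let $\V$ be a stable $\mathbb{S}$-module, and write $\MV$ for the free modular operad that it generates. In the main example, $\V(\!(g,n)\!)$ is the compactly supported cohomology of $\M_{g,n}$. The characteristics $\Ch(\V)$ and $\Ch(\MV)$ are then the generating series of the $\mathbb{S}_n$-equivariant Euler characteristics of $\M_{g,n}$ and $\Mbar_{g,n}$, with genus $g$ marked by $\hbar^{g-1}$. Getzler and Kapranov \cite[Theorem~8.13]{GK} proved that
\begin{equation}\label{eq:GK}
\Ch(\MV)=\Log\bigl(\exp(\Delta)\Exp(\Ch(\V))\bigr);
\end{equation}
the notation is recalled in Section~\ref{sec:prelim}. The contribution of a fixed genus is not visible in \eqref{eq:GK}. Diaconu \cite[Theorem~3.2]{Di} made it accessible by expanding the right-hand side about a critical point. His formula is the sum of a critical value, a series of logarithms, and the logarithm of a Gaussian integral. The last term is $O(\hbar)$, with an explicit leading coefficient.

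The purpose of this paper is to give a simpler proof of that result, which is Theorem~\ref{thm:main} below.

The proof in \cite{Di} starts from the integral representation \cite[Theorem~8.18]{GK}. It constructs the critical point one power of $\hbar$ at a time, by inverting a plethystic series and then solving a triangular linear system at each order, with the help of the Kisin--Lehrer formula for $\M_{0,n}$ \cite{KL}. It then changes variables in an infinite-dimensional formal integral and expands the rescaled integrand in powers of $\sqrt{\hbar}$.

All of these steps can be dispensed with. The genus zero part of $\Ch(\V)$ is large when measured by powers of $\hbar$, but stability says precisely that all of $\Ch(\V)$ is small when measured by the weight $2g-2+n$. We use this observation three times.
\begin{enumerate}
\item The critical point equation is a contraction for the weight. It is solved in all genera at once, with no linear algebra and no information about $\M_{0,n}$.
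\item The operator $\exp(\Delta)$ acts on polynomials in each weight. The exact formula therefore reduces to two identities in one variable, and no integral has to be transformed.
\item The same weight grades the remainder term, and shows that only three monomials contribute to first order.
\end{enumerate}

The statement of the theorem is Diaconu's, as is the idea of expanding \eqref{eq:GK} about this critical point; he follows the non-equivariant treatment of Bini and Harer \cite[Section~3]{BH}. The weight filtration goes back to \cite{GK}. The two identities of Lemma~\ref{lem:gauss} are classical rules of Gaussian calculus. For formal Gaussian integration by means of a Laplacian see \cite{BGRT}, and for the usual stationary phase expansion see \cite{Et}. Getzler \cite{Ge} already evaluated $\exp(\Delta)$ one variable at a time in genus one. Our contribution is only the shorter route to the theorem. In a different direction, Kannan and Song \cite{KS} use wreath product symmetric functions to write the generating series in each genus $g\ge2$ as a finite sum over graphs. Their formula is not the one proved here, and we do not use it.

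\section{Notation and preliminaries}\label{sec:prelim}

{\bf Weights.} Fix a commutative $\mathbb{Q}$-algebra $\Bbbk$ and three sequences of variables $\bp=(p_m)$, $\bq=(q_m)$, $\bt=(t_m)$, indexed by $m\ge1$. For a partition $\rho=(\rho_1,\dots,\rho_r)$ we write $|\rho|=\sum\rho_i$, $k\rho=(k\rho_1,\dots,k\rho_r)$ and $p_\rho=\prod p_{\rho_i}$, and similarly $q_\rho$, $t_\rho$. We put $\partial_m=\partial/\partial q_m$.

Give $\hbar$ weight $2$, and give $p_m,q_m,t_m$ weight $m$. Let $\R$ be the ring of series $f=\sum_{w\ge w_0}f_w$, where $w_0\in\mathbb{Z}$ and $f_w\in\Bbbk[\hbar^{\pm1},\bp,\bq,\bt]$ is a \emph{polynomial}, homogeneous of weight $w$. Let $\wt f$ be the least $w$ with $f_w\ne0$. A sum converges in $\R$ when the weights of its terms tend to infinity. Thus $e^f$, $\log(1+f)$ and $(1+f)^{-1/2}$ are defined if $\wt f>0$, and one may substitute for $p_m$, $q_m$ or $t_m$ any series of weight at least $m$. The power series ring $\A=\Bbbk[\![\hbar,\bp]\!]$ is a closed subring of $\R$, and $O(\hbar^j)$ denotes an element of $\hbar^j\A$.

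\medskip
{\bf Characteristics.} Let $\V$ be a stable $\mathbb{S}$-module in $\ell$-adic Galois representations, or in any other category allowed in \cite[Section~2]{Ge}. Take for $\Bbbk$ the Grothendieck ring of the category, tensored with $\mathbb{Q}$. In terms of the power sums $p_m$, the characteristic of $\V$ has the form
\[
\Ch(\V)=\sum_{g\ge0}\hbar^{g-1}\ba_g,\qquad
\ba_g(\bp)=\sum_{\rho\,:\;2g-2+|\rho|>0}a_{g,\rho}\,p_\rho\qquad(a_{g,\rho}\in\Bbbk),
\]
where the part of $\ba_g$ with $|\rho|=n$ is the Frobenius characteristic of $\V(\!(g,n)\!)$. In the same way, $\Ch(\MV)=\sum\hbar^{g-1}\bb_g$. The Adams operation $\psi_k$ of $\Bbbk$ is extended by $\hbar\mapsto\hbar^k$ and $p_m\mapsto p_{km}$. One sets $\Psi=\sum_{k\ge1}\psi_k/k$ and $\Exp=\exp\circ\,\Psi$, and $\Log$ is the inverse of $\Exp$. We shall write
\begin{equation}\label{eq:F}
F(\bq)=\Psi(\Ch(\V))(\bq)
=\sum_{k,g}\frac{\hbar^{k(g-1)}}{k}\,\psi_k(\ba_g)(\bq)
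=\sum_{k,g,\rho}\frac{\psi_k(a_{g,\rho})}{k}\,\hbar^{k(g-1)}q_{k\rho}.
\end{equation}
The term indexed by $(k,g,\rho)$ has weight $k(2g-2+|\rho|)$, and only finitely many terms have a given weight. Hence
\begin{equation}\label{eq:small}
F\in\R\qquad\text{and}\qquad\wt F\ge1.
\end{equation}
Finally, put $v_m=m\hbar^m$, and put $\eta_m=\hbar^{m/2}$ for even $m$ and $\eta_m=0$ for odd $m$. The Laplacian of Getzler and Kapranov is
\[
\Delta=\sum_{m\ge1}\hbar^m\Bigl(\frac m2\frac{\partial^2}{\partial p_m^2}+\frac{\partial}{\partial p_{2m}}\Bigr)
=\sum_{m\ge1}\Bigl(\frac{v_m}{2}\frac{\partial^2}{\partial p_m^2}+\eta_m\frac{\partial}{\partial p_m}\Bigr).
\]
It preserves weights and is locally nilpotent on polynomials, so $\exp(\Delta)$ acts on $\R$. Formula \eqref{eq:GK} now reads as follows.

\begin{thm}[{\cite[Theorem~8.13]{GK}; see \cite[Section~2]{Ge} for general coefficients}]\label{thm:GK}
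For every stable $\mathbb{S}$-module $\V$,
\[
\exp\Psi(\Ch(\MV))=\exp(\Delta)\,e^{F(\bp)}.
\]
\end{thm}

In \cite{Di} the expansion is stated for the point-counting series $T(\V)$ and $T(\MV)$ of $\M_{g,n}$ and $\Mbar_{g,n}$ over a finite field. These come from the characteristics by taking the trace of Frobenius, and the operation $\psi_k$ on coefficients corresponds to replacing Frobenius by its $k$th power. The trace is a ring homomorphism, so that version follows by applying it to all coefficients in Theorem~\ref{thm:main}.

\medskip
{\bf Gaussian averages.} Let $\bu=(u_m)$ be a sequence of elements of $\R$, independent of $\bt$, with $\wt u_m\ge2m$. Define
\[
\langle f\rangle_{\bu}=\exp\Bigl(\frac12\sum_m u_m\frac{\partial^2}{\partial t_m^2}\Bigr)f\,\Big|_{\bt=0}\qquad(f\in\R).
\]
This map is linear over the series independent of $\bt$. It does not lower weights, so it is continuous. It vanishes on every monomial in $\bt$ that is not a square, and
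\begin{equation}\label{eq:moments}
\Bigl\langle\prod_m t_m^{2n_m}\Bigr\rangle_{\bu}=\prod_m(2n_m-1)!!\;u_m^{n_m},\qquad\text{where }(-1)!!=1.
\end{equation}
The formal integral $\int^*$ of \cite{Di}, against the measure $d\nu(\bt)=\prod_m e^{-t_m^2}\,dt_m/\sqrt{\pi}$, is defined by integrating one monomial at a time. The odd moments of $e^{-t^2}dt/\sqrt\pi$ vanish and the $2n$th moment is $2^{-n}(2n-1)!!$. So it is just another notation for our average:
\begin{equation}\label{eq:integral}
\int^*_{\mathbb{R}^\infty}f\bigl(\sqrt{2u_1}\,t_1,\sqrt{2u_2}\,t_2,\dots\bigr)\,d\nu(\bt)=\langle f\rangle_{\bu}.
\end{equation}

\begin{lem}\label{lem:gauss}
Let $P=\sum\lambda_mt_m$ and $Q=\frac12\sum\beta_mt_m^2$ be elements of $\R$ of positive weight, with $\lambda_m$ and $\beta_m$ independent of $\bt$. Put $D_m=1-v_m\beta_m$ and $\tilde v_m=v_m/D_m$. Then, for every $f\in\R$,
\begin{align}
\langle e^{P}f\rangle_{\bv}&=e^{\frac12\sum v_m\lambda_m^2}\,\bigl\langle f(t_1+v_1\lambda_1,\,t_2+v_2\lambda_2,\dots)\bigr\rangle_{\bv},\label{eq:shift}\\
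\langle e^{Q}f\rangle_{\bv}&=\prod_m D_m^{-1/2}\cdot\langle f\rangle_{\tilde\bv}.\label{eq:scale}
\end{align}
\end{lem}

\begin{proof}
By hypothesis $\wt(v_m\lambda_m)>m$, and the weights of $v_m\lambda_m^2$ and $v_m\beta_m$ are positive and tend to infinity. So both sides are defined. By linearity and continuity we may assume that $f$ is a monomial in $\bt$ and that almost all $\lambda_m,\beta_m$ vanish. Both sides then factor over $m$, so we may work with a single variable $t$. Put $\partial=d/dt$.

The Leibniz rule says that $\partial(e^{\lambda t}f)=e^{\lambda t}(\partial+\lambda)f$. Hence
\[
\langle e^{\lambda t}f\rangle_v=e^{v(\partial+\lambda)^2/2}f\,\big|_{t=0}
=e^{v\lambda^2/2}\,\langle e^{v\lambda\partial}f\rangle_v .
\]
This is \eqref{eq:shift}, since $e^{v\lambda\partial}$ is translation by $v\lambda$. Both sides of \eqref{eq:scale} vanish on odd powers of $t$. On even powers, \eqref{eq:moments} and the binomial theorem give
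\[
\langle e^{\beta t^2/2}\,t^{2n}\rangle_v
=\sum_{j\ge0}\frac{(\beta/2)^j}{j!}\,(2n+2j-1)!!\;v^{n+j}
=(2n-1)!!\;v^n\,(1-v\beta)^{-n-1/2}.\qedhere
\]
\end{proof}

\section{A semi-classical expansion}

\subsection{The critical points}

Following \cite{Di}, consider the formal expression
\[
\K(\bp,\bq,\hbar)=F(\bq)-\sum_{m\ge1}\frac{(q_m-p_m-\eta_m)^2}{2v_m}.
\]
Its critical points in $\bq$ are the solutions of
\begin{equation}\label{eq:crit}
\bar q_m=p_m+\eta_m+v_m\,\partial_mF(\qb)\qquad(m\ge1).
\end{equation}

\begin{prop}\label{prop:crit}
The system \eqref{eq:crit} has exactly one solution with $\bar q_m\in\A$ and $\wt\bar q_m\ge m$ for all $m$.
\end{prop}

\begin{proof}
The series $\psi_k(\ba_g)$ involves only the variables $q_k,q_{2k},\dots$, so
\begin{equation}\label{eq:G}
G_m:=v_m\,\partial_mF=\sum_{k\mid m}\sum_{g\ge0}\frac mk\,\hbar^{m+k(g-1)}\,\partial_m\psi_k(\ba_g).
\end{equation}
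This contains no negative power of $\hbar$, and $\wt G_m\ge m+1$ by \eqref{eq:small}. Therefore $\Phi(\bx)_m=p_m+\eta_m+G_m(\bx)$ defines a map from the set of sequences with $x_m\in\A$ and $\wt x_m\ge m$ to itself. Suppose that $\wt(x_m-y_m)\ge m+r$ for all $m$, as is always true for $r=0$. Changing the factors of each monomial of $G_m$ one at a time, we get $\wt(G_m(\bx)-G_m(\by))\ge m+r+1$ for all $m$. Thus $\Phi$ is a contraction, and its iterates converge, from any starting point, to its unique fixed point.
\end{proof}

\begin{rem}
This is the critical point used in \cite{Di}, where it is singled out by the condition $\bar q_m=\psi_m(\bar c)+O(\hbar^{\lceil m/2\rceil})$, with $\bar c$ the plethystic inverse of $p_1-\partial_1\ba_0$. Indeed, that condition implies $\wt\bar q_m\ge m$. Although we shall not need it, one also sees directly that our solution has this form. The terms of \eqref{eq:G} with $(k,g)\ne(m,0)$ are divisible by $\hbar^{\lceil m/2\rceil}$, and the remaining term $\psi_m(\partial_1\ba_0)$ involves only $q_m,q_{2m},\dots$. So $\Phi$ preserves the form $x_m=\psi_m(c)+O(\hbar^{\lceil m/2\rceil})$, with $c\in\Bbbk[\![\bp]\!]$ replaced by $p_1+(\partial_1\ba_0)\circ c$, where $\circ$ is plethysm. Now iterate from $\bx=\bp$.
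\end{rem}

\subsection{The asymptotic expansion}

Let $\qb$ be the critical point, and put
\[
\lambda_m=\partial_mF(\qb),\qquad\beta_m=\partial_m^2F(\qb),\qquad D_m=1-m\hbar^m\,\partial_m^2F(\qb).
\]
With $P=\sum\lambda_mt_m$ and $Q=\frac12\sum\beta_mt_m^2$, define $\LL$ by the Taylor expansion
\begin{equation}\label{eq:taylor}
F(\qb+\bt)=F(\qb)+P(\bt)+Q(\bt)+\LL(\bt).
\end{equation}
Thus $\LL$ consists of all terms of degree at least two in $\bt$, except those in the monomials $t_m^2$. The left-hand side of \eqref{eq:taylor} is an element of $\R$ of positive weight, and hence so are its parts $P$, $Q$ and $\LL$. Since $D_m=1-\partial_mG_m(\qb)$, formula \eqref{eq:G} shows that $D_m$ is a unit of $\A$, and that
\begin{equation}\label{eq:D}
D_m=1-\partial_m^2\psi_m(\ba_0)(\qb)+O(\hbar).
\end{equation}

\begin{thm}[{Diaconu \cite[Theorem~3.2]{Di}}]\label{thm:main}
Put $\tilde t_m=D_m^{-1/2}\sqrt{2m\hbar^m}\;t_m$. Then
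\begin{equation}\label{eq:main}
\Psi(\Ch(\MV))=\K(\bp,\qb,\hbar)-\frac12\sum_{m\ge1}\log D_m
+\log\int^*_{\mathbb{R}^\infty}e^{\LL(\tilde\bt)}\,d\nu(\bt).
\end{equation}
The last term of \eqref{eq:main} is equal to
\begin{equation}\label{eq:first}
\left(\frac{(\partial_1\partial_2\ba_0)^2}{(1-\partial_1^2\ba_0)\,(1-\partial_2^2\psi_2(\ba_0))}
+\frac5{24}\,\frac{(\partial_1^3\ba_0)^2}{(1-\partial_1^2\ba_0)^3}
+\frac18\,\frac{\partial_1^4\ba_0}{(1-\partial_1^2\ba_0)^2}\right)\hbar+O(\hbar^2),
\end{equation}
with all derivatives evaluated at $\qb$.
\end{thm}

\begin{proof}
Put $\tilde v_m=v_m/D_m$. By \eqref{eq:integral}, the integral in the statement is $\langle e^{\LL}\rangle_{\tilde\bv}$.

\emph{The identity.} The first-order part of $\Delta$ generates the translation by $\boldsymbol\eta=(\eta_m)$, so Theorem~\ref{thm:GK} says that
\[
\exp\Psi(\Ch(\MV))=\bigl\langle e^{F(\bp+\boldsymbol\eta+\bt)}\bigr\rangle_{\bv}.
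\]
By \eqref{eq:crit} we have $\bp+\boldsymbol\eta+\bt=\qb+\mathbf s$, where $s_m=t_m-v_m\lambda_m$. So \eqref{eq:taylor} gives
\[
F(\bp+\boldsymbol\eta+\bt)=F(\qb)-\sum_m v_m\lambda_m^2+P(\bt)+(Q+\LL)(\mathbf s).
\]
We apply \eqref{eq:shift}, which turns $\mathbf s$ back into $\bt$, and then \eqref{eq:scale}:
\[
\exp\Psi(\Ch(\MV))
=e^{F(\qb)-\frac12\sum v_m\lambda_m^2}\,\bigl\langle e^{Q+\LL}\bigr\rangle_{\bv}
=e^{F(\qb)-\frac12\sum v_m\lambda_m^2}\prod_m D_m^{-1/2}\cdot\bigl\langle e^{\LL}\bigr\rangle_{\tilde\bv}.
\]
By \eqref{eq:crit} again, $F(\qb)-\frac12\sum v_m\lambda_m^2=\K(\bp,\qb,\hbar)$. Taking logarithms proves \eqref{eq:main}.

\emph{The first-order term.} By \eqref{eq:F}, the series $\LL$ is a sum of monomials $\hbar^{k(g-1)}t_{k\sigma}$, each multiplied by a Taylor coefficient of $\psi_k(\ba_g)/k$ at $\qb$. These coefficients lie in $\A$, and we regard them as scalars. The partition $\sigma$ has at least two parts and is not of the form $(r,r)$; in particular $|\sigma|\ge3$. Grouping the monomials by their weight $j=k(2g-2+|\sigma|)$, we obtain
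\[
\LL=\LL_1+\LL_2+\cdots,\qquad
e^{\LL}=1+\LL_1+\bigl(\LL_2+\tfrac12\LL_1^2\bigr)+\cdots,
\]
where each group is a finite sum. Since $\tilde v_m\in\hbar^m\A$, formula \eqref{eq:moments} shows that the average of a monomial $\hbar^it_\tau$ of weight $j=2i+|\tau|$ is zero for odd $j$, and is $O(\hbar^{j/2})$ for even $j$. Consequently
\[
\log\langle e^{\LL}\rangle_{\tilde\bv}=\bigl\langle\LL_2+\tfrac12\LL_1^2\bigr\rangle_{\tilde\bv}+O(\hbar^2).
\]
For $j=1$ we must have $g=0$, $k=1$ and $|\sigma|=3$, so
\[
\LL_1=\hbar^{-1}\bigl(\partial_1\partial_2\ba_0\cdot t_1t_2+\tfrac16\,\partial_1^3\ba_0\cdot t_1^3\bigr).
\]
For $j=2$ we must have $g=0$ and $(k,|\sigma|)=(2,3)$ or $(1,4)$. As $\sigma=(2,2)$ is excluded, the only term of $\LL_2$ that is a square in $\bt$ is $\frac1{24}\hbar^{-1}\partial_1^4\ba_0\cdot t_1^4$. By \eqref{eq:moments},
\[
\bigl\langle\LL_2+\tfrac12\LL_1^2\bigr\rangle_{\tilde\bv}
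=\frac{(\partial_1\partial_2\ba_0)^2}{2\hbar^2}\,\tilde v_1\tilde v_2
+\frac{(\partial_1^3\ba_0)^2}{72\hbar^2}\cdot15\,\tilde v_1^3
+\frac{\partial_1^4\ba_0}{24\hbar}\cdot3\,\tilde v_1^2 .
\]
Substituting $\tilde v_1=\hbar/D_1$ and $\tilde v_2=2\hbar^2/D_2$, and using \eqref{eq:D}, we get \eqref{eq:first}.
\end{proof}

The proof gives the expansion to every order. The terms of weight $2i$ in $e^{\LL}$ contribute to the integral $\hbar^i$ times a polynomial, computed by \eqref{eq:moments}, in finitely many of the $D_m^{-1}$ and finitely many derivatives of the $\psi_k(\ba_g)$ at $\qb$.

\section{Equivariant Euler characteristics}

The series $\Ch(\MV)$ is recovered from \eqref{eq:main} by applying $\Psi^{-1}=\sum_{k\ge1}\mu(k)\psi_k/k$, where $\mu$ is the M\"obius function. For the moduli spaces of curves, the equivariant Euler characteristic of $\Mbar_{g,n}$ appears in weight $N=2g-2+n$, and finding it is a finite computation. One discards the terms of $F$ of weight greater than $N$. Starting from $\bp+\boldsymbol\eta$, the $N$th iterate of $\Phi$ then gives every $\bar q_m$ correctly through weight $m+N$. Closed formulas for $\bb_0$, $\bb_1$ and $\bb_2$ are deduced from the theorem in \cite[Section~4]{Di}; those in genus $0$ and $1$ go back to \cite{GK} and \cite{Ge}.

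We end with an example in which all three terms of \eqref{eq:main} contribute. Let $\V(\!(0,3)\!)$ be the trivial one-dimensional representation, and let all other components of $\V$ vanish. Then $\ba_0=(q_1^3+3q_1q_2+2q_3)/6$ and $D_m=1-\bar q_m$. Put $\bp=0$. Iterating $\Phi$ gives
\[
\bar q_1=\tfrac12\hbar+O(\hbar^2),\qquad
\bar q_2=\hbar+O(\hbar^2),\qquad
\bar q_3=\hbar^2+O(\hbar^3),
\]
and $\wt(\bar q_m-\eta_m)\ge m+2$ for $m\ge4$. The coefficients of $\hbar$ in the three terms of \eqref{eq:main} are therefore
\[
\Bigl(\frac14+\frac13+\frac12\Bigr)-\Bigl(\frac18+\frac16\Bigr)=\frac{19}{24},\qquad
\frac12\Bigl(\frac12+1\Bigr)=\frac{18}{24},\qquad
\frac14+\frac5{24}=\frac{11}{24}.
\]
Their sum is $\bb_2(0)=2$. This agrees with the number of connected trivalent graphs of genus two without legs, the theta graph and the dumbbell, which index the two zero-dimensional strata of $\Mbar_2$.

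\end{document}
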